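\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tQ}{\widetilde Q}
\def\le{\leqslant}
\def\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Infinitely many positive dipolar solitary waves]
{Infinitely many positive solitary waves in dipolar quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

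\begin{abstract}
We consider the Gross--Pitaevskii equation for an untrapped dipolar quantum gas in three dimensions. Antonelli and Sparber found a non-negative standing wave in the unstable regime and left its uniqueness open. For the physical sign of the dipolar coupling, and throughout the unstable regime, we prove that there are infinitely many positive, exponentially decaying standing waves of any prescribed frequency or mass. They concentrate along large circles and are not cylindrically symmetric. The proof needs neither a small coupling constant nor any non-degeneracy assumption.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In a Bose--Einstein condensate of polarized dipolar particles, two distant clouds attract each other if they are aligned with the polarization and repel each other if they lie side by side. This force decays only algebraically, and its competition with the contact interaction is responsible for much of the physics of such gases, see the review \cite{LMSLP}. The purpose of this paper is to show that it also produces an infinite family of positive solitary waves, with no counterpart in an ordinary condensate.

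In the mean-field approximation \cite{YY}, and in dimensionless variables, the gas is described by
\begin{equation}\label{eq:GP}
i\partial_t\psi=-\tfrac12\Delta\psi+\lambda_1|\psi|^2\psi+\lambda_2(K*|\psi|^2)\psi,
\qquad K(x)=\frac{x_1^2+x_2^2-2x_3^2}{|x|^5},
\end{equation}
where $x\in\R^3$ and the dipoles point along the $x_3$-axis, which we call vertical. The constant $\lambda_1\in\R$ is proportional to the scattering length. The constant $\lambda_2$ is proportional to the square of the dipole moment, so its physical sign is positive. We refer to \cite{CMS} for the Cauchy problem. A standing wave $\psi=e^{i\omega t}u(x)$ corresponds to a solution of
\begin{equation}\label{eq:sw}
-\tfrac12\Delta u+\lambda_1|u|^2u+\lambda_2(K*|u|^2)u+\omega u=0,
\end{equation}
and has energy
\[
E(u)=\frac12\int_{\R^3}|\nabla u|^2+\lambda_1|u|^4+\lambda_2(K*|u|^2)|u|^2\,dx .
\]

Antonelli and Sparber \cite{AS} showed that, for $\lambda_2>0$, equation \eqref{eq:sw} has a non-zero solution in $H^1(\R^3)$ if and only if $\omega>0$ and $\lambda_1<\frac{4\pi}3\lambda_2$ (the \emph{unstable regime}). They also treated $\lambda_2<0$. Their solution is a non-negative minimizer of a Weinstein functional. Bellazzini and Jeanjean \cite{BJ} identified it as a ground state at fixed mass and proved its instability, and Bellazzini and Forcella \cite{BF} proved scattering for the global solutions below the ground state threshold. Uniqueness is known for the minimizer of the trapped problem in the stable regime \cite{BCW,CH}. Several solutions have been found after adding a trap \cite{BJ} or a further nonlinear term, see e.g. \cite{SZN}. For \eqref{eq:sw} itself, uniqueness of the non-negative solution up to translations is left open in \cite[Section 1]{AS} and again in \cite[Section 1]{BJ}. To our knowledge, no positive solution other than a ground state has been found, for any value of the parameters. We settle the question, in the negative, for all $\lambda_2>0$.

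\begin{theorem}\label{thm:main}
Let $\omega>0$ and
\begin{equation}\label{eq:ass}
\lambda_2>0,\qquad \lambda_1<\frac{4\pi}{3}\lambda_2 .
\end{equation}
There are constants $k_0,c,C>0$ such that, for every integer $k\ge k_0$, equation \eqref{eq:sw} has a solution $u_k$ with the following properties:
\begin{enumerate}
\item $u_k>0$ on $\R^3$, and $u_k\in H^s(\R^3)$ for every $s\ge1$.
\item $u_k$ is invariant under the rotation by $2\pi/k$ about the $x_3$-axis, but it is not rotationally symmetric about any vertical axis.
\item $ck\le\|u_k\|_{L^2}^2\le Ck$ and $E(u_k)=\omega\|u_k\|_{L^2}^2$.
\item There is a circle $\Sigma_k\subset\{x_3=0\}$, centered at the origin and of radius between $ck$ and $Ck$, such that
\[
u_k(x)+|\nabla u_k(x)|\le Ce^{-c\,\dist(x,\Sigma_k)},\qquad x\in\R^3 .
\]
\end{enumerate}
In particular, \eqref{eq:sw} has infinitely many positive solutions, no two of which are related by an isometry of $\R^3$.
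\end{theorem}

Thus, for $\lambda_2>0$, equation \eqref{eq:sw} has either no non-zero $H^1$ solution or infinitely many positive ones. By contrast, for $\lambda_2=0>\lambda_1$ the positive solution is radial and unique up to translations \cite{GNN,Kw}. Both symmetry and uniqueness are therefore destroyed by an arbitrarily weak dipolar interaction. The scaling $u\mapsto\sigma u(\sigma\,\cdot)$ multiplies the frequency by $\sigma^2$, the mass by $\sigma^{-1}$ and the energy by $\sigma$. Hence there are also infinitely many positive standing waves of each prescribed mass, with energies of order $k^2$. Galilean boosts turn all of them into travelling solitary waves of \eqref{eq:GP}.

The picture behind the proof is the following. A horizontal periodic chain of clouds tends to expand when its period is long, because of the dipolar repulsion. When the period is short it is a uniform filament, which tends to contract. In between there should be a chain without tension, and such a chain can be bent into a large circle.

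Related pictures are known for other equations. Solutions periodic in one direction were found by Dancer \cite{Da} and used as building blocks by Malchiodi \cite{Ma}. Using the number of bumps on a circle as the large parameter is an idea of Wei and Yan \cite{WY}. The closest results we know are the polygonal solutions of the Gierer--Meinhardt system of del Pino, Kowalczyk and Wei \cite{DKW}, and the necklace equilibria of the liquid drop model of del Pino, Musso and Z\'u\~niga \cite{DMZ}. There, too, a nonlocal repulsion balances a local attraction. Those constructions perturb a known profile whose linearization is understood. No such profile is available under \eqref{eq:ass} alone, and we use a min-max argument instead. It borrows the auxiliary scaling variable of Jeanjean \cite{Je}, a threshold penalization in the spirit of Byeon and Wang \cite{BW}, and Hofer's description of mountain pass points \cite{Ho}. The main point is that a bound on the Morse index, together with the anisotropy of $K$, forces the penalization to vanish.

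\begin{remark}
The solutions $u_k$ are excited states. The theorem does not decide whether the ground state is unique, nor whether uniqueness holds among cylindrically symmetric solutions. It also says nothing about $\lambda_2<0$. In that case horizontal neighbours attract each other and the mechanism above is absent.
\end{remark}

In Section \ref{sec:cond} we determine the sign of the tension of chains with short and with long period. In Section \ref{sec:var} we find a critical point of a penalized functional. Section \ref{sec:loc} shows that it concentrates along a single circle, and in Section \ref{sec:proof} we remove the penalization.

\section{Necessary conditions for chains without tension}\label{sec:cond}

We first normalize the equation. Put
\[
\kappa=\frac13-\frac{\lambda_1}{4\pi\lambda_2}>0,\qquad \Gamma=\frac{K}{4\pi},\qquad
\D f=\Big(\kappa-\frac13\Big)f-\Gamma*f,
\]
where the convolution is a principal value. Then $\sqrt{\omega/(4\pi\lambda_2)}\,u(\sqrt{2\omega}\,x)$ solves \eqref{eq:sw} if and only if the real function $u$ solves
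\begin{equation}\label{eq:main}
-\Delta u+u=u\,\D(u^2).
\end{equation}
By \cite[Lemmas 2.1 and 2.3]{CMS}, $\D$ is bounded on $L^p(\R^3)$ for $1<p<\infty$, and it is the Fourier multiplier with symbol $\kappa-\xi_3^2/|\xi|^2$. In particular it is symmetric, and it commutes with translations, dilations and rotations about the vertical axis. Outside the support of $f$ we have $\D f=-\Gamma*f$.

\begin{lemma}\label{lem:D}
Let $1<p<\infty$ and $f\in L^p_{\rm loc}(\R^3)$.

{\rm(i)} Suppose that $\int_{B_s(x)}|f|\le as$ for all $x$ and all $s\ge1$. Then $\D f$ is well defined and, for $s\ge2$,
\begin{gather}
\int_{|x'-x|\ge s/2}|\Gamma(x-x')f(x')|\,dx'\le Cas^{-2},\label{eq:far}\\
\|\D f\|_{L^p(B_1(x))}\le C\|f\|_{L^p(B_s(x))}+Cas^{-2}.\label{eq:locD}
\end{gather}

{\rm(ii)} Let $\Omega_\ell=\{|x_2|<\ell/2\}$. If $f$ is $\ell$-periodic in $x_2$ and belongs to $L^1\cap L^p(\Omega_\ell)$, then $\|\D f\|_{L^p(\Omega_\ell)}\le C\|f\|_{L^p(\Omega_\ell)}$, with $C$ independent of $\ell$.
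\end{lemma}

\begin{proof}
Summation over dyadic shells gives \eqref{eq:far}. Splitting $f$ along $\partial B_s(x)$ gives \eqref{eq:locD}. In (ii) the hypothesis of (i) holds. Let $f_n=f\mathbf 1_{\{|x_2|<2n\ell\}}$. By \eqref{eq:far}, $\D f-\D f_n=O(n^{-2})$ uniformly on $\{|x_2|<n\ell\}$. For bounded $Y\subset\Omega_\ell$, periodicity and the bound on $L^p(\R^3)$ give
\[
(2n-1)^{1/p}\|\D f\|_{L^p(Y)}\le C(4n)^{1/p}\|f\|_{L^p(\Omega_\ell)}+O(n^{1/p-2}).
\]
Let $n\to\infty$ and then exhaust $\Omega_\ell$.
\end{proof}

We shall use the following Pohozaev identity. Suppose that $w\in H^2(\R^3)$ has $x\cdot\nabla w\in L^2$ and solves $-\Delta w+w+\Psi w-w\D(w^2)=f$, with $\Psi$ and $x\cdot\nabla\Psi$ bounded on $\supp w$. Multiplication by $4x\cdot\nabla w+3w$ gives
\begin{equation}\label{eq:poh}
\int|\nabla w|^2-3\int w^2=\int(3\Psi+2x\cdot\nabla\Psi)w^2+\int f\,(4x\cdot\nabla w+3w).
\end{equation}
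The nonlinear term drops out because dilation invariance yields $2\int(x\cdot\nabla\rho)\D\rho=-3\int\rho\,\D\rho$ for $\rho=w^2$.

A \emph{chain of period $\ell$} is a bounded, non-negative, non-zero solution $U$ of \eqref{eq:main} which is $\ell$-periodic in $x_2$ and satisfies $\int_{\Omega_\ell}e^{|x|}(|\nabla U|^2+U^2)<\infty$. By Lemma \ref{lem:D}, it belongs to $H^2(\Omega_\ell)$. We write
\[
T(U)=\int_{\Omega_\ell}|\nabla U|^2,\qquad M(U)=\int_{\Omega_\ell}U^2 .
\]
The quantity $3M-T$ plays the role of the tension.

\begin{proposition}\label{prop:short}
For every $\Lambda>0$ there is $\ell_1\in(0,1]$ such that each chain of period $\ell\le\ell_1$ with $T(U)+M(U)\le\Lambda$ is independent of $x_2$. Every chain which is independent of $x_2$ satisfies $T(U)=M(U)$.
\end{proposition}

\begin{proof}
Norms are taken over $\Omega_\ell$, with $\ell\le1$. If $f$ is periodic with zero mean in $x_2$, then scaling from $\ell=1$ gives $\|f\|_2\le\ell\|\nabla f\|_2$ and $\|f\|_6\le C\|\nabla f\|_2$. Hence $w=\partial_2U$ satisfies $\|w\|_3^2\le C\ell\|\nabla w\|_2^2$. For the $x_2$-average $\bar U$ of $U$, the embedding $H^1(\R^2)\subset L^6(\R^2)$ gives $\|\bar U\|_6\le C\ell^{-1/3}\Lambda^{1/2}$. Since $U-\bar U$ has zero mean, we get $\|U\|_6^2\le C\ell^{-2/3}\Lambda$. We differentiate \eqref{eq:main}, test with $w$ and use Lemma \ref{lem:D}(ii) with $p=3$ and $p=2$:
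\[
\|\nabla w\|_2^2\le\int_{\Omega_\ell} w^2\D(U^2)+2Uw\,\D(Uw)\le C\|U\|_6^2\|w\|_3^2\le C\Lambda\ell^{1/3}\|\nabla w\|_2^2 .
\]
So $w=0$ if $\ell$ is small.

On functions of $y=(x_1,x_3)$ alone, $\D$ acts as a bounded symmetric operator on $L^2(\R^2)$ which commutes with dilations. Therefore $\int(y\cdot\nabla\rho)\D\rho\,dy=-\int\rho\,\D\rho\,dy$ for $\rho=U^2$. Multiplying \eqref{eq:main} by $2y\cdot\nabla U+U$ now gives $T(U)-M(U)=0$.
\end{proof}

\begin{proposition}\label{prop:long}
For every $C_0>0$ there is $\ell_2>2\pi$ such that $T(U)>3M(U)$ for each chain of period $\ell\ge\ell_2$ with
\begin{equation}\label{eq:onebump}
U\le C_0,\qquad M(U)\ge C_0^{-1},\qquad \int_{\Omega_\ell}e^{|x|}(|\nabla U|^2+U^2)\le C_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta$ be a standard cut-off function, equal to $1$ on $B_{\ell/8}(0)$ and supported in $B_{\ell/4}(0)$. Put $w=\eta U$, $w_n=w(\cdot-n\ell e_2)$ and $\Psi=\sum_{n\ne0}\Gamma*w_n^2$. Then $-\Delta w+w+\Psi w-w\D(w^2)=f$ with
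\[
f=w\,\D\Big(U^2-\sum_{n\in\Z}w_n^2\Big)-2\nabla\eta\cdot\nabla U-U\Delta\eta .
\]
By \eqref{eq:onebump} and Lemma \ref{lem:D}(ii), $\|f\|_{L^2}\le Ce^{-c\ell}$. For $x,x'\in B_{\ell/4}(0)$ and $n\neq0$,
\[
\Gamma(x-x'-n\ell e_2)=\frac1{4\pi|n\ell|^3}+O\Big(\frac{|x|+|x'|}{|n\ell|^4}\Big),
\]
and the gradient of the left-hand side is $O(|n\ell|^{-4})$. Thus \eqref{eq:poh} gives
\[
T(U)-3M(U)=\frac{3M(U)^2}{2\pi\ell^3}\sum_{n\ge1}\frac1{n^3}+O(\ell^{-4}),
\]
where the implied constant depends only on $C_0$ and $\kappa$.
\end{proof}

\section{A variational formulation}\label{sec:var}

Fix $t_1<0<t_2$. These numbers will be chosen in Section \ref{sec:proof}, in terms of $\kappa$ only. From now on $k$ exceeds a threshold depending on $\kappa,t_1,t_2$. Primed constants $C',c'$ may depend on $\kappa,t_1,t_2$. No constant depends on $k$.

Let $(r,\theta,x_3)$ be cylindrical coordinates and $G$ the group generated by the rotation $\theta\mapsto\theta+2\pi/k$. Let $H$ be the space of real $G$-invariant functions in $H^1(\R^3)$. For invariant $f$ we write $\av f=\frac1k\int_{\R^3}f$, which is the integral over one sector, and we put
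\[
T(v)=\av{|\nabla v|^2},\qquad M(v)=\av{v^2},\qquad N(v)=\av{v^2\D(v^2)} .
\]
Note that $\av{(\D f)^2}\le C\av{f^2}$. The set $\cS=\{v\in H:N(v)=1\}$ is a closed smooth hypersurface of $H$.

Write $y_R(x)=(r-R,x_3)\in\R^2$, so that $|y_R|$ is the distance to the horizontal circle of radius $R$. Let $W$ be a smooth non-decreasing function of $|y_k|$ with
\[
W=|y_k|^2\ \text{ if }|y_k|\le\frac k4,\qquad W=k^{10}\ \text{ if }|y_k|\ge\frac k2,\qquad|\nabla W|\le Ck^9 .
\]
Fix a smooth convex function $\Theta$ with $\Theta=0$ on $(-\infty,1]$ and $\Theta'=1$ on $[2,\infty)$. With $L=\log k$ and $V(v)=\av{Wv^2}$, define on $\cS\times\R$
\begin{align*}
A(v,t)&=e^{-t/2}T(v)+e^{3t/2}M(v)+L^{-5}\Theta\big(V(v)/L^2\big),\\
F(v,t)&=\log A(v,t)+g(t),\qquad g(t)=-k\dist(t,[t_1,t_2])^2 .
\end{align*}
The term with $\Theta$ keeps $v$ near the circle of radius $k$. After rescaling, the period of the chain will be $2\pi e^t$. The concave function $g$ creates a mountain pass between short and long periods. It is of class $C^1$, and we use the convention $g''=0$ on $[t_1,t_2]$ and $g''=-2k$ elsewhere.

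\begin{lemma}\label{lem:path}
There are a constant $A_0\ge1$, depending only on $\kappa$, and a continuous path $[t_1-1,t_2+1]\ni t\mapsto v_t\in\cS$ with $v_t\ge0$ and $A(v_t,t)\le A_0$.
\end{lemma}

\begin{proof}
Let $d=e^t$ and $R=kd$. Fix a non-zero $f\in C_c^\infty(-1,1)$ with $f\ge0$ and put
\[
w=f(r-R)\,f(x_3/h)\,\min\big\{1,\big(2-\dist(R\theta,2\pi d\Z)\big)_+\big\}\in H .
\]
Let $\rho=w^2$ and $\psi=(\kappa-\D)\rho$. From the symbol we read off $\|\psi\|_2\le\|\rho\|_2$ and $\|\nabla\psi\|_2\le\|\partial_3\rho\|_2\le Ch^{-1}\|\rho\|_2$. Integrating $\partial_r(\psi^2)$ from $r$ to $\infty$ shows that the integral of $\psi^2$ over any cylinder $\{r=\mathrm{const}\}$ is at most $2\|\psi\|_2\|\nabla\psi\|_2$. Since $\rho$ is supported in $\{|r-R|\le1\}$, it follows that $\int\rho\psi\le Ch^{-1/2}\|\rho\|_2^2$. We fix $h=h(\kappa)$ so large that $N(w)\ge\frac\kappa2\av{w^4}$. Then, with constants depending only on $\kappa$,
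\[
N(w)\ge c\min(d,1),\qquad T(w)+M(w)\le C\min(d,1).
\]
Set $v_t(x)=N(w)^{-1/4}d^{3/4}w(dx)\in\cS$. We have $V(v_t)\le C'<L^2$, and so $A(v_t,t)=(T(w)+M(w))N(w)^{-1/2}\le A_0$.
\end{proof}

At both ends of the path $(v_t,t)$ we have $F\le\log A_0-k$. Let $F_*$ be the infimum of $\max F$ over all paths in $\cS\times\R$ with these two endpoints. Every such path meets $\{t=0\}$, where Sobolev's inequality gives $1=N(v)\le Ck\,A(v,0)^2$. Therefore
\begin{equation}\label{eq:level}
\log A_0-k+1<-\tfrac12\log(Ck)\le F_*\le\log A_0 .
\end{equation}

We introduce the notation
\[
\nu=L^{-7}\Theta'(V(v)/L^2),\qquad \alpha=e^{-t/2}T(v)+e^{3t/2}M(v)+\nu V(v).
\]
Since $\Theta(s)\ge s-2$ and $0\le s\Theta'(s)-\Theta(s)\le2$, we have
\begin{equation}\label{eq:alpha}
V\le2L^2+L^7A,\qquad A\le\alpha\le A+2L^{-5}.
\end{equation}

\begin{lemma}\label{lem:PS}
$F$ satisfies the Palais--Smale condition at the level $F_*$. Its critical points at this level satisfy $\dist(t,[t_1,t_2])\le1/k$ and $A\le2A_0$.
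\end{lemma}

\begin{proof}
Let $(v_n,t_n)$ be a Palais--Smale sequence at the level $F_*$, with $k$ fixed. Since $|\partial_t\log A|\le\frac32$, we have $|g'(t_n)|\le2$ for large $n$. Hence $\dist(t_n,[t_1,t_2])\le1/k$, $g(t_n)\ge-1/k$ and $A(v_n,t_n)\le2A_0$. This also proves the second assertion. Along a subsequence, $t_n$ converges and $w_n=v_n-v\rightharpoonup0$ in $H$ for some $v$. Moreover,
\[
-e^{-t_n/2}\Delta v_n+e^{3t_n/2}v_n+\nu_nWv_n-\alpha_nv_n\D(v_n^2)\to0\quad\text{in }H^{-1}(\R^3).
\]
We test with $w_n$. Since $w_n^2\rightharpoonup0$ and $vw_n\to0$ in $L^2(\R^3)$, the Gagliardo--Nirenberg inequality gives
\[
c'\|w_n\|_{H^1}^2\le\alpha_n\int w_n^2\D(w_n^2)+o(1)\le C\|w_n\|_2\|\nabla w_n\|_2^3+o(1).
\]
By \eqref{eq:alpha}, $\int_{|y_k|\ge k/2}v_n^2\le k^{-9}V(v_n)\le k^{-8}$. Rellich's theorem then yields $\limsup\|w_n\|_2\le2k^{-4}$. Since also $\|\nabla w_n\|_2\le C'k^{1/2}$, we conclude that $w_n\to0$ in $H$, provided $k$ is large.
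\end{proof}

The next statement is a variant of Hofer's theorem \cite{Ho}. We give the proof because we need $v\ge0$ and because $g$ is not of class $C^2$.

\begin{proposition}\label{prop:crit}
$F$ has a critical point $(v,t)$ at the level $F_*$ such that $v\ge0$ and the Hessian of $F$ at $(v,t)$ is not negative definite on any two-dimensional subspace.
\end{proposition}

\begin{proof}
Let $\cK$ be the set of critical points at the level $F_*$ with $v\ge0$. It is compact, and possibly empty. Suppose that at each $(v,t)\in\cK$ the Hessian is negative definite on some plane $Y$. Near such a point we use the chart $(\varphi,\tau)\mapsto(N(v+\varphi)^{-1/4}(v+\varphi),t+\tau)$ on the tangent space, and we write $(\varphi,\tau)=(a,b)\in Y\oplus Y^\perp$. The function $\log A$ is smooth, and $g(t+\tau)-\frac12g''(t)\tau^2$ is concave for small $\tau$. So $F$ is strictly concave in $a$ for $|a|,|b|\le2\varepsilon$, if $\varepsilon$ is small. For some $\varepsilon'\le\varepsilon$ we then have $F<F_*$ on the connected set $\{\varepsilon\le|a|<2\varepsilon,\ |b|<\varepsilon'\}$. By concavity, any point with $|a|<\varepsilon$, $|b|<\varepsilon'$ is joined to this set by a ray along which $F$ does not increase. Hence $(v,t)$ has a neighbourhood which meets exactly one component of $\{F<F_*\}$, and it lies in the closure of that component.

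Let $\cO_0$ be the component of $\{F<F_*\}$ containing the first endpoint, and $\cO_1$ the union of the other components. The second endpoint lies in $\cO_1$, by the definition of $F_*$. We have shown that $\cK$ is the disjoint union of the compact sets $\cK_i=\cK\cap\overline{\cO_i}$. Denote open $\delta$-neighbourhoods by a superscript. For small $\delta$, the open sets $\cO_0\cup\cK_0^\delta$ and $\cO_1\cup\cK_1^\delta$ are disjoint.

By Lemma \ref{lem:PS} there is $0<\sigma<\min(1,\delta/2)$ such that $\|dF\|\ge\sigma$ at all points which satisfy $|F-F_*|\le\sigma$ and lie within distance $2\sigma$ of $\{v\ge0\}\setminus\cK^{\delta/2}$. Take an admissible path on which $\max F$ is sufficiently close to $F_*$. Replacing $v$ by $|v|$, we may assume that it lies in $\{v\ge0\}$. As in the deformation lemma \cite[Lemmas 2.3 and 5.15]{Wi}, move it for time $\sigma$ by a descending pseudo-gradient flow of speed at most one, cut off outside the region just described. The endpoints stay fixed by \eqref{eq:level}. Points outside $\cK^{\delta/2}$ end in $\{F<F_*\}$, and the other points stay in $\cK^\delta$. The new path lies in the union of two disjoint open sets and meets both, which is absurd.
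\end{proof}

For each large $k$ we fix such a critical point $(v,t)$, and we rescale it to frequency one. Put $d=e^t$, $R=kd$, $y=y_R$ and
\begin{gather*}
u(x)=\alpha^{1/2}d^{-3/4}v(x/d),\qquad \rho=u^2,\qquad \Phi=\D\rho,\\
\tW(x)=d^2W(x/d),\qquad \mu=\nu d^{-7/2},\qquad Z=\mu\tW .
\end{gather*}
Thus $c'\le d\le C'$ and $0\le\mu\le C'L^{-7}$. Also, $\tW=|y|^2$ for $|y|\le R/4$ and $\tW=d^2k^{10}$ for $|y|\ge R/2$.

\begin{lemma}\label{lem:EL}
The function $u\ge0$ belongs to every $H^s(\R^3)$ and solves
\begin{equation}\label{eq:pen}
-\Delta u+u+Zu=\Phi u .
\end{equation}
With $\Lambda=9A_0^2$, it satisfies
\begin{gather}
T(u)+M(u)+\av{Z\rho}=\alpha^2\le\Lambda,\qquad \langle\tW\rho\rangle=\alpha d^{7/2}V(v)\le C'L^7,\label{eq:bounds}\\
T(u)-3M(u)=2\alpha A\,g'(t).\label{eq:t}
\end{gather}
If $\varphi$ is tangent to $\cS$ at $v$ and $\phi(x)=\alpha^{1/2}d^{-3/4}\varphi(x/d)$, then the Hessian of $F$ in the direction $(\varphi,\tau)$ is at most
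\begin{equation}\label{eq:hess}
\frac2{\alpha A}\Big(\tQ(\phi)+\tau\av{3u\phi-\nabla u\cdot\nabla\phi}\Big)+\Big(\frac94+g''(t)\Big)\tau^2 .
\end{equation}
Here $\tQ(\phi)=Q(\phi)+\beta\langle\tW u\phi\rangle^2$, with $\beta=2\alpha^{-1}d^{-7}L^{-9}\Theta''(V(v)/L^2)$ and
\[
Q(\phi)=\av{|\nabla\phi|^2+(1+Z-\Phi)\phi^2}-2\av{u\phi\,\D(u\phi)} .
\]
\end{lemma}

\begin{proof}
The Lagrange equation is $\partial_vA=\frac\alpha2N'(v)$, the multiplier being found by testing with $v$. All the operators involved commute with $G$, so it reads
\[
-d^{-1/2}\Delta v+d^{3/2}v+\nu Wv=\alpha v\D(v^2)\quad\text{in }\R^3.
\]
This is \eqref{eq:pen}. Since $\Phi u\in L^2$, we have $u\in H^2$, and higher regularity follows by induction. Formula \eqref{eq:bounds} follows from a change of variables and \eqref{eq:alpha}, and \eqref{eq:t} is the equation $\partial_tF=0$. Since $\partial_vA$ vanishes on the tangent space, the Hessian equals
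\[
A^{-1}\Big(\big(\partial_v^2A-\tfrac\alpha2N''\big)[\varphi,\varphi]+2\tau\,\partial_t\partial_vA[\varphi]\Big)+(\partial_t^2\log A+g'')\tau^2 .
\]
As $\partial_t^2\log A\le\frac94$, this gives \eqref{eq:hess}.
\end{proof}

It remains to prove that $\mu=0$.

\section{Localization along a circle}\label{sec:loc}

In Lemmas \ref{lem:core} and \ref{lem:two}, unprimed constants depend only on $\kappa$ and on a positive lower bound for $d$. In particular, \emph{if $d\ge1$ they depend only on $\kappa$}. This will allow us to choose $t_2$.

\begin{lemma}\label{lem:core}
We have $u\le C$, $\alpha^2\ge M(u)\ge c$, and $\int_{B_s(x)}\rho\le Cs$ for all $x$ and all $s\ge1$. There are $s_0\le C$ and a non-empty closed invariant set $\cC$ such that:
\begin{itemize}
\item[(i)] every $p\in\cC$ satisfies $\langle\rho\,\mathbf 1_{GB_{s_0}(p)}\rangle\ge c$ and $|y(p)|\le C'L^{7/2}$;
\item[(ii)] $\cC$ is covered by at most $C$ sets of the form $GB_{2s_0}(p)$ with $p\in\cC$;
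\item[(iii)] $\av{e^{\dist(\cdot,\cC)}(|\nabla u|^2+u^2)}\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
A $G$-orbit in $\{r\ge R/8\}$ has at most $C(1+s/d)$ points in a ball of radius $s$. So for invariant $f\ge0$ and $s\ge1$,
\begin{equation}\label{eq:count}
\int_{B_s(x)\cap\{r\ge R/8\}}f\le Cs\av f .
\end{equation}
Near the axis we use the weight. By \eqref{eq:bounds}, $\int_{|y|\ge R/2}\rho\le k^{-8}$. Together with \eqref{eq:count}, this gives $\int_{B_s(x)}\rho\le Cs$. The Gagliardo--Nirenberg inequality, applied to $u$ cut off to $\{r\le R/2\}$, gives $\int_{r\le R/4}u^4\le Ck^{-4}k^{3/2}$. On a unit ball $B\subset\{r\ge R/8\}$, Sobolev's inequality and \eqref{eq:count} give $\int_Bu^4\le C\|u\|_{H^1(B)}^4\le C\|u\|_{H^1(B)}^2$. Integrating over the centers, we find $\av{u^4}\le C$. Hence $\int_{B_2(x)}u^4\le C$ for all $x$, and $\|\Phi\|_{L^2(B_1(x))}\le C$ by \eqref{eq:locD}. Now $-\Delta u\le|\Phi|u$. The local bound for subsolutions with a potential in $L^q$, $q>3/2$ \cite[Theorem 4.1]{HL}, yields
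\begin{equation}\label{eq:sup}
u(x)\le C\|u\|_{L^2(B_1(x))}\le C .
\end{equation}

By \eqref{eq:locD} and \eqref{eq:sup}, $\|\Phi\|_{L^2(B_1(x))}\le C\|u\|_{L^2(B_s(x))}+Cs^{-2}$. We can therefore fix $s_0\ge2$ and $\delta>0$ such that, for all $x$ outside
\[
\cC=\Big\{x:\int_{B_{s_0}(x)}\rho\ge\delta\Big\},
\]
we have $\int_{B_1(x)}|\Phi|f^2\le\frac12\|f\|^2_{H^1(B_1(x))}$ for every $f\in H^1$. Integrating in $x$ gives
\begin{equation}\label{eq:form}
\int|\Phi|f^2\le\frac12\|f\|_{H^1(\R^3)}^2+\int_{\dist(\cdot,\cC)\le1}|\Phi|f^2 .
\end{equation}
If $\cC$ were empty, \eqref{eq:pen} and \eqref{eq:form} would give $u=0$. So $\cC\neq\emptyset$. For (iii) we use Agmon's method \cite{Ag}. Let $h=\min(\dist(\cdot,\cC),n)$ and $f=e^{h/2}u$, and test \eqref{eq:pen} with $e^hu$. This gives $\|\nabla f\|_2^2+\frac34\|f\|_2^2\le\int|\Phi|f^2$. By \eqref{eq:form},
\[
\tfrac14\|f\|_{H^1}^2\le e\int|\Phi|\rho\le C\int u^4\le Ck .
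\]
Letting $n\to\infty$ proves (iii).

For $p\in\cC$, the ball $B_{s_0}(p)$ carries mass $\delta>k^{-8}$ at least. So it meets $\{|y|<R/2\}$ and lies in $\{r\ge R/8\}$. Applying \eqref{eq:count} to $\rho\mathbf 1_{GB_{s_0}(p)}$ and to $\tW\rho$ gives (i), and in particular $M(u)\ge c$. By (i) and $M(u)\le\Lambda$, a family of points $p\in\cC$ with disjoint sets $GB_{s_0}(p)$ has at most $C$ members. A maximal such family gives (ii).
\end{proof}

Since $\alpha\ge c$, the definition of $\Theta$ and \eqref{eq:bounds} imply
\begin{equation}\label{eq:beta}
\begin{gathered}
\mu>0\ \Longrightarrow\ \langle\tW\rho\rangle\ge c'L^2,\\
\beta\ne0\ \Longrightarrow\ \langle\tW\rho\rangle\le C'L^2\ \text{ and }\ 0<\beta\le C'L^{-9}.
\end{gathered}
\end{equation}

Each well separated part of $\cC$ contributes a negative direction to $\tQ$. This limits the number of such parts.

\begin{lemma}\label{lem:two}
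{\rm(i)} There is a constant $D_0\ge s_0$ with the following property. Let $D\ge D_0$, and let $\cC$ be the union of $n\le3$ non-empty invariant sets $\cC_j$. Let $0\le\chi_j\le1$ be invariant functions with $|\nabla\chi_j|\le1$ and with supports at mutual distance at least $D$, such that $\chi_j=1$ on the $D$-neighbourhood of $\cC_j$. Then
\[
\tQ\Big(\sum_ja_j\chi_ju\Big)\le-c|a|^2\qquad\text{for all }a\in\R^n .
\]

{\rm(ii)} There are $p_1,p_2\in\cC$ such that $\cC$ lies within distance $C$ of $Gp_1\cup Gp_2$. If $t\notin[t_1,t_2]$, one can take $p_1=p_2$.
\end{lemma}

\begin{proof}
(i) Let $\chi=\sum a_j\chi_j$. Testing \eqref{eq:pen} with $\chi^2u$ shows that
\[
Q(\chi u)=\av{|\nabla\chi|^2\rho}-2\av{\chi\rho\,\D(\chi\rho)} .
\]
The functions $\nabla\chi_j$ and $1-\sum\chi_j$ vanish within distance $D$ of $\cC$. By Lemma \ref{lem:core}(iii) and $u\le C$, the terms containing them are $O(e^{-cD})$. For $i\ne j$, \eqref{eq:far} gives $\av{\chi_i\rho\,\D(\chi_j\rho)}=O(D^{-2})$. Testing \eqref{eq:pen} with $\chi_ju$, we therefore get
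\[
\av{\chi_j\rho\,\D(\chi_j\rho)}=\av{\chi_j\rho\,\Phi}+O(D^{-2})\ge\av{\chi_j\rho}-CD^{-2}\ge c-CD^{-2}.
\]
This proves the claim for $Q$. By \eqref{eq:beta}, $\tQ(\chi u)-Q(\chi u)\le C'L^{-5}|a|^2$, which is absorbed for large $k$.

(ii) Join two of the sets in Lemma \ref{lem:core}(ii) if their distance is less than $5D_0$. The components of the resulting graph divide $\cC$ into clusters. These have mutual distance at least $5D_0$, and each lies within distance $C$ of one orbit in $\cC$. If there are at least $n$ clusters, with $n\le3$, we group them into $n$ sets $\cC_j$ and apply (i) with $\chi_j=\min\{1,(2-\dist(\cdot,\cC_j)/D_0)_+\}$. We obtain an $n$-dimensional space on which $\tQ\le-c(T+M)$. The tangency condition in Lemma \ref{lem:EL} removes at most one dimension.

For $n=3$, formula \eqref{eq:hess} with $\tau=0$ contradicts Proposition \ref{prop:crit}. For $n=2$ we obtain a tangent direction $\varphi$ with $T(\phi)+M(\phi)=1$ and $\tQ(\phi)\le-c$. If $t\notin[t_1,t_2]$, the Hessian at $(a\varphi,\tau)$ is then at most $-ca^2+C|a\tau|-(2k-\frac94)\tau^2$, because $\alpha$ and $A$ are bounded above and away from zero. This form is negative definite for large $k$, again a contradiction.
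\end{proof}

Two clusters could still form two distant rings, held together by the penalization. We now show that such rings must lie side by side, and that this position is unstable under a vertical displacement.

\begin{proposition}\label{prop:one}
We have $|y(p_1)-y(p_2)|\le C'$. Consequently, with $q=y(p_1)$,
\begin{equation}\label{eq:decay}
\av{e^{|y-q|}(|\nabla u|^2+u^2)}\le C',\qquad |q|\le C'L^{7/2}.
\end{equation}
\end{proposition}

\begin{proof}
In this proof all constants may depend on $t_1,t_2$. Put $q_j=y(p_j)$, $z=q_1-q_2$, $s=|z|$ and $\ell=2\pi d$. Suppose that $s\to\infty$ along a sequence $k\to\infty$. Since $s\le CL^{7/2}$, errors of size $O(e^{-cs}+k^{-1})$ are $o(s^{-4})$.

Let $\chi_j$ be a standard smooth cut-off function of $y$, equal to $1$ for $|y-q_j|\le s/8$ and to $0$ for $|y-q_j|\ge s/4$. Put
\[
u_j=\chi_ju,\quad \rho_j=u_j^2,\quad \rho_0=\rho-\rho_1-\rho_2,\quad m_j=\av{\rho_j},\quad m=m_1+m_2 .
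\]
Lemmas \ref{lem:core} and \ref{lem:two}(ii) give
\begin{equation}\label{eq:rem}
c\le m_j\le C,\qquad \langle e^{|y-q_j|}\rho_j\rangle\le C,\qquad \av{\rho_0^2+|\nabla\rho_0|^2}\le Ce^{-cs}.
\end{equation}
On $\supp\chi_j$ we have $Z=\mu|y|^2$, and $Z$ and $\nabla Z$ are bounded there. Below, $\{i,j\}=\{1,2\}$.

\smallskip
\emph{Step 1: the field of one ring.} Identify $y=(y_1,y_2)$ with a complex number, and let
\[
\gamma(y)=\int_\R\Gamma(y_1,\sigma,y_2)\,d\sigma=\frac{y_1^2-y_2^2}{2\pi|y|^4}=\frac1{2\pi}\operatorname{Re}\,y^{-2}.
\]
Let $\partial$ be one of $\partial_r,\partial_3,\partial_3^2$, and let $n$ be its order. It acts on $\gamma$ as $\partial_{y_1},\partial_{y_2},\partial_{y_2}^2$ respectively. We claim that, uniformly for $x\in\supp\chi_j$,
\[
\partial(\Gamma*\rho_i)(x)=\frac{m_i}\ell\,\partial\gamma(y(x)-q_i)+o(s^{-2-n}).
\]
Take any sequence of such points $x$. After a rotation they lie in $\{\theta=0\}$, and along a subsequence $m_i/\ell$ and $(q_i-y(x))/s$ converge. The measures $s^2\rho_i(x+s\xi)\,d\xi$ vanish on $B_{1/2}(0)$ and give mass at most $C\sigma$ to $B_\sigma(0)$ for $\sigma\ge1$. Each sector carries mass $m_i/s$. In the variable $\xi$ it has length $(1+o(1))\ell/s\to0$ along the ring, whose radius $(1+o(1))R/s$ tends to infinity. By \eqref{eq:rem} the mass lies at distance $O(1/s)$ from the ring, up to exponential tails. So the measures converge locally weakly to $\lim m_i/\ell$ times the length measure on the line $(\xi_1,\xi_3)=\lim(q_i-y(x))/s$. The claim follows because the derivatives of $\Gamma$ of order $n$ are homogeneous of degree $-3-n$, and large $\xi$ are controlled as in \eqref{eq:far}.

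Integrating against $\rho_j$ and using \eqref{eq:rem} again, we obtain
\begin{equation}\label{eq:field}
\av{\rho_j\,\partial(\Gamma*\rho_i)}=\frac{m_1m_2}\ell\,\partial\gamma(q_j-q_i)+o(s^{-2-n}).
\end{equation}

\smallskip
\emph{Step 2: balance of forces.} With $\Psi_j=Z+\Gamma*\rho_i$ we have
\[
-\Delta u_j+u_j+\Psi_ju_j-u_j\D\rho_j=f_j:=u_j\D\rho_0-2\nabla\chi_j\cdot\nabla u-u\Delta\chi_j ,
\]
and $\langle f_j^2\rangle\le Ce^{-cs}$. Multiply by $X\cdot\nabla u_j$, where $X=e_3$ or $X=R^{-1}(x_1,x_2,0)$. For $X=e_3$, the terms without $\Psi_j$ or $f_j$ vanish by translation invariance. For the second field they are $O(1/R)$. This is clear for the local terms. For the nonlocal one, let $\sigma(\xi)$ be the symbol of $\D$. By Plancherel's theorem, $R\int(X\cdot\nabla\rho_j)\D\rho_j$ is the quadratic form in $\rho_j$ with the bounded symbol $-\sigma+\frac12(\xi_1\partial_1+\xi_2\partial_2)\sigma$. Since also $\av{\Psi_j\rho_j}\operatorname{div}X=O(1/R)$, we find in both cases
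\[
\av{\rho_j\,X\cdot\nabla\Psi_j}=o(s^{-4}).
\]
For the second field, $X\cdot\nabla=(r/R)\partial_r$ and $X\cdot\nabla Z=2\mu y_1+O(1/R)$ on $\supp\chi_j$. Hence \eqref{eq:rem} and \eqref{eq:field} give
\[
2\mu\big(q_j+O(1)\big)+\frac{m_i}\ell\nabla\gamma(q_j-q_i)=o(s^{-3}).
\]
Subtract these two equations, and note that $\nabla\gamma(z)=-\pi^{-1}\bar z^{-3}$. This gives
\[
2\mu\, z\bar z^{3}\,(1+o(1))=\frac m{\pi\ell}+o(1).
\]
As $\mu\ge0$ and $z\bar z^3=s^2\bar z^2$, we conclude that $z^2/s^2\to1$ and
\begin{equation}\label{eq:mu}
\mu=\frac{m+o(1)}{2\pi\ell s^4},\qquad
\partial_{y_2}^2\gamma(z)=-\frac3\pi\operatorname{Re}\,z^{-4}=-\frac{3+o(1)}{\pi s^4}.
\end{equation}

\smallskip
\emph{Step 3: a third negative direction.} Let $b_1=m_2/m$, $b_2=-m_1/m$, $b=b_1\chi_1+b_2\chi_2$ and $\psi=b\,\partial_3u\in H$. Differentiate \eqref{eq:pen} in $x_3$ and test with $b^2\partial_3u$. This gives the identity
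\begin{align*}
Q(\psi)={}&\av{|\nabla b|^2(\partial_3u)^2}-\tfrac12\av{b^2\,\partial_3Z\,\partial_3\rho}\\
&+\tfrac12\av{b^2\partial_3\rho\;\D(\partial_3\rho)}-\tfrac12\av{b\,\partial_3\rho\;\D(b\,\partial_3\rho)} .
\end{align*}
The first term is $O(e^{-cs})$. In the others, Lemma \ref{lem:core} allows us to replace $b^n\partial_3\rho$ by $b_1^n\partial_3\rho_1+b_2^n\partial_3\rho_2$, for $n=0,1,2$, with an error $O(e^{-cs})$. Since $b_1-b_2=1$ and $b_1^2m_1+b_2^2m_2=m_1m_2/m$, integration by parts, \eqref{eq:field} and \eqref{eq:mu} give
\[
Q(\psi)=\mu\frac{m_1m_2}m+\frac12\av{\rho_1\partial_3^2(\Gamma*\rho_2)}+O(e^{-cs})
=-\frac{m_1m_2+o(1)}{\pi\ell s^4}.
\]
Next, $(-\Delta+1+Z-\Phi)u_j=-2\nabla\chi_j\cdot\nabla u-u\Delta\chi_j$ is exponentially small, and $\av{\partial_3\rho_j\,\D\rho_j}=0$. So the bilinear form of $Q$ satisfies
\[
Q(u_j,\psi)=-b_i\av{\partial_3\rho_i\,\D\rho_j}+O(e^{-cs})=O(s^{-3}).
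\]
Lemma \ref{lem:two}(i) applies to $\chi_1,\chi_2$ with $D=s/10$, and $Q\le\tQ$. For $\phi=a_1u_1+a_2u_2+a_3s^2\psi$ and large $k$, we therefore have $Q(\phi)\le-c|a|^2$.

If $\beta\ne0$, then \eqref{eq:beta} and \eqref{eq:rem} give $|q_j|\le CL$. Hence $s\le CL$ and $\tW\le CL^2$ on $\supp\chi_j$, so that $\beta\langle\tW u\phi\rangle^2\le CL^{-9}L^8|a|^2$. In all cases, $\tQ$ is negative definite on a three-dimensional space. By \eqref{eq:hess}, this contradicts Proposition \ref{prop:crit}.

So $s$ is bounded, and \eqref{eq:decay} follows from Lemmas \ref{lem:core} and \ref{lem:two}(ii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the choice of $t_1$ and $t_2$. If $t>t_2$, then $d>1$. In that case Lemmas \ref{lem:core} and \ref{lem:two}(ii) give
\begin{equation}\label{eq:C0}
u\le C_0,\qquad M(u)\ge C_0^{-1},\qquad\av{e^{\dist(\cdot,Gp_1)}(|\nabla u|^2+u^2)}\le C_0,
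\end{equation}
where $C_0$ depends only on $\kappa$. The constant $\Lambda$ in \eqref{eq:bounds} also depends only on $\kappa$. Let $\ell_1$ and $\ell_2$ be given by Propositions \ref{prop:short} and \ref{prop:long} for these constants, and define $t_1<0<t_2$ by $2\pi e^{t_j}=\ell_j$. From now on all constants depend only on $\kappa$.

Suppose that $\mu>0$ for some large $k$, and write $q=(q',q'')$. Identity \eqref{eq:poh}, and multiplication of \eqref{eq:pen} by $\partial_3u$, give
\[
T(u)-3M(u)=\mu\langle(3\tW+2x\cdot\nabla\tW)\rho\rangle,\qquad \langle\rho\,\partial_3\tW\rangle=0 .
\]
For $|y|\le R/4$ we have $\partial_3\tW=2x_3$ and $3\tW+2x\cdot\nabla\tW=4R(r-R)+7|y|^2$. Elsewhere these functions are bounded by a power of $k$, so by \eqref{eq:decay} that region contributes $O(e^{-ck})$. The second identity therefore gives $q''=O(1)$. By \eqref{eq:beta} and \eqref{eq:decay}, $cL^2\le\langle\tW\rho\rangle\le C(1+|q|^2)$, and so $|q'|\ge cL$. The first identity becomes
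\[
T(u)-3M(u)=4\mu R\big(M(u)q'+O(1)\big)\neq0 .
\]
In view of \eqref{eq:t} and \eqref{eq:bounds}, we have proved
\begin{equation}\label{eq:alt}
\mu>0\quad\Longrightarrow\quad t\notin[t_1,t_2]\ \text{ and }\ \mu\le C/k .
\end{equation}

Next we show that every sequence $k\to\infty$ has a subsequence along which the ring straightens to a chain. Rotate $u$ so that $p_1\in\{\theta=0\}$, and assume that $2\pi d\to\ell$. By \eqref{eq:alt} and $|q|\le CL^{7/2}$, the potentials $Z(p_1+\cdot)$ tend to zero locally uniformly, whether or not $\mu=0$. The functions $u(p_1+\cdot)$ are bounded in $L^\infty$ and, by \eqref{eq:pen}, in $H^2_{\rm loc}$. So a subsequence converges in $H^1_{\rm loc}$ and locally uniformly to some $U\ge0$. By \eqref{eq:locD}, $\Phi(p_1+\cdot)\to\D(U^2)$ in $L^2_{\rm loc}$, and $U$ solves \eqref{eq:main}. In the translated coordinates, the generator of $G$ converges locally to the translation by $\ell e_2$, and the sector $\{|\theta|<\pi/k\}$ converges locally to $\Omega_\ell$. The tails are uniformly small by \eqref{eq:decay}. Hence $U$ is a chain of period $\ell$, and
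\begin{equation}\label{eq:conv}
T(u)\to T(U),\qquad M(u)\to M(U)>0 .
\end{equation}

Suppose now that $\mu>0$ for infinitely many $k$. By \eqref{eq:alt}, one of the following two cases occurs along a subsequence.
\begin{itemize}
\item $t<t_1$. Then $\ell=\ell_1$ by Lemma \ref{lem:PS}. Since $g'(t)>0$, \eqref{eq:t} and \eqref{eq:conv} give $T(U)\ge3M(U)$. But $T(U)+M(U)\le\Lambda$, so Proposition \ref{prop:short} gives $T(U)=M(U)$.
\item $t>t_2$. Then $\ell=\ell_2$, and $g'(t)<0$ gives $T(U)\le3M(U)$. But \eqref{eq:C0} and Fatou's lemma imply \eqref{eq:onebump}, so Proposition \ref{prop:long} gives $T(U)>3M(U)$.
\end{itemize}
Both cases are impossible. Therefore $\mu=0$ for all large $k$, and $u$ solves \eqref{eq:main}. We translate $u$ vertically so that $q''=0$, and we obtain $u_k$ by the scaling that precedes \eqref{eq:main}.

It remains to check the four assertions. Assertion (1) follows from Lemma \ref{lem:EL} and the strong maximum principle.

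For (3), note that $\|u\|_{L^2}^2=kM(u)$ with $c\le M(u)\le\Lambda$. By \eqref{eq:poh} we have $T(u)=3M(u)$, and so $N(u)=T(u)+M(u)=4M(u)$. In the original variables, the kinetic energy is $3\omega\|u_k\|_{L^2}^2$ and the interaction energy is $-2\omega\|u_k\|_{L^2}^2$.

For (2), suppose that $u$ is independent of $\theta$ for infinitely many $k$. Then some limiting chain $U$ is independent of $x_2$, and $T(U)=M(U)$ by Proposition \ref{prop:short}. This contradicts $T(u)=3M(u)$ and \eqref{eq:conv}. No other vertical line can be an axis of symmetry, since the center of mass of the $G$-invariant density $\rho$ lies on the $x_3$-axis.

For (4), note that $|y-q|$ is the distance to the circle $\{y=q\}$, whose radius $kd+q'$ is comparable to $k$. If $r(x)\ge R/4$, then \eqref{eq:sup}, \eqref{eq:count} and \eqref{eq:decay} give $u(x)\le Ce^{-|y-q|/2}$. Otherwise \eqref{eq:sup} and \eqref{eq:decay} give the same bound with an extra factor $k^{1/2}$, while $|y-q|\ge ck$. So $u\le Ce^{-|y-q|/4}$ everywhere. Finally, \eqref{eq:locD} bounds $\Phi$ uniformly in $L^4(B_1(x))$, and the interior $W^{2,4}$ estimate gives $|\nabla u(x)|\le C\sup_{B_1(x)}u$. This completes the proof. \qed

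\begin{remark}
The proof also identifies the local shape of $u_k$. Along a subsequence, and after rigid motions and the normalization of Section \ref{sec:cond}, the solutions converge locally to a chain with $T(U)=3M(U)$. In particular, under \eqref{eq:ass} there is always a chain without tension, and by Proposition \ref{prop:short} it is not constant along its axis.
\end{remark}

\end{document}
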